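\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cp}{\mathcal{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Homoclinic $1+1$ wave maps by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terng and Uhlenbeck proved that $2k$ B\"acklund transformations with suitable poles turn a closed geodesic of $SU(2)$ into a homoclinic wave map on $S^1\times\R$, with values in $S^2$ when the poles are paired. We give a short proof that computes none of the intermediate transformations. One partial fraction identity compares two dressing matrices through their kernels. It yields the periodicity, the limits as $t\to\pm\infty$, the stable and unstable modes with explicit non-zero coefficients, and the reduction to $S^2$. From the case of $S^2$ we obtain homoclinic wave maps into every non-flat compact symmetric space.
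\end{abstract}

\maketitle

\section{Introduction}

A {\it wave map\/} from $\R^{1,1}$ to a Riemannian manifold is a critical point of the action $\frac12\int(|s_t|^2-|s_x|^2)\,dx\,dt$. For the target $SU(n)$, in the coordinates $\xi=\frac{x+t}2$ and $\eta=\frac{x-t}2$, the equation is
\begin{equation}\label{wm}
(s^{-1}s_\xi)_\eta+(s^{-1}s_\eta)_\xi=0.
\end{equation}
It has a Lax pair, and B\"acklund transformations produce new solutions from old ones by linear algebra (\cite{ZM,Uh,TU00}). When $x$ ranges over $S^1=\R/2\pi\Z$, the stationary solutions are the closed geodesics. A non-stationary solution is {\it homoclinic\/} if it tends to the same closed geodesic as $t\to\infty$ and as $t\to-\infty$.

Shatah and Strauss \cite{SS} obtained homoclinic wave maps into $S^2$ from sine-Gordon breathers. Terng and Uhlenbeck \cite{TU} applied $2k$ B\"acklund transformations to a closed geodesic of $SU(2)$. Their main theorem says that, for suitable poles on the unit circle, the result is periodic in $x$ and homoclinic, and that it leaves its limit along unstable modes and returns along stable ones. If the poles are symmetric about the imaginary axis, the image lies in $S^2$. These are Theorems 6.1 and 7.5 of \cite{TU}; we use the numbering of the arXiv version. The same paper indicates an extension to compact symmetric spaces and illustrates it by examples.

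The proof in \cite{TU} follows the transformations one at a time. Each introduces a projection that depends on all the earlier ones. Induction shows that these projections are periodic and gives their expansions as $t\to\pm\infty$, and the expansions are then multiplied together. Dai and Terng \cite{DT} use the same scheme for the Ward equation. One can also work from closed multi-soliton formulas, such as those in \cite[Section 7]{TU00} and \cite{KPV}.

Our proof needs neither the recursion nor its solution. The transformations combine into one rational matrix function $G(\la)$, which is singular at prescribed points $z_j$. Although $G$ is complicated, the kernel of $G(z_j)$ can be written down at once. After a diagonal conjugation it is spanned by $(1,-w_j)^t$, where $w_j$ is a single exponential in $x$ and $t$. If $D$ is another product of the same kind, the residues of $GD^{-1}$ have the differences of the kernel projections as factors. So equal kernels give equal products, and this proves both the periodicity and the reduction to $S^2$. Nearby kernels give nearby products, and comparison with a diagonal $D$ proves the asymptotics.

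The tools are classical. Partial fractions for dressing matrices, and the use of Liouville's theorem to determine such a matrix from its kernels, are basic to the dressing method (\cite{ZM,FT}; see the survey \cite{Ci}). The principle that small residues have a small effect is standard for Riemann--Hilbert problems (see for instance \cite[Section 2]{GGJM}). Our contribution is to use these ideas in place of all the inductive computations in \cite{TU}.

We take the $z_j$ to be distinct. This condition is not written in \cite[Theorem 6.1]{TU}, but the recursion there uses it. Nothing is lost, since Proposition \ref{rep} shows that the conclusion fails whenever a pole is repeated.

Section 2 recalls B\"acklund transformations, with proofs. Section 3 contains the partial fraction identity, and Section 4 deduces the main theorem. Section 5 treats $S^2$, and Section 6 treats compact symmetric spaces.

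\section{B\"acklund transformations}

The material in this section is known (\cite{TU00,TU}). We often suppress the variables $(x,t)$. For $z$ in the upper half plane and a Hermitian projection $P$ of $\C^n$, put $P^\perp=I-P$ and
$$\beta_z(\la)=\frac{\la-z}{\la-\bar z},\qquad g_{z,P}=P+\beta_zP^\perp.$$
The {\it simple element\/} $g_{z,P}$ has inverse $P+\beta_z^{-1}P^\perp$ and satisfies the {\it reality condition}
\begin{equation}\label{real}
g(\bar\la)^*g(\la)=I.
\end{equation}
Suppose $E(x,t,\la)$ is smooth, is holomorphic in $\la\in\C^*=\C\setminus\{0\}$, and satisfies \eqref{real}. Let $\tilde P(x,t)$ be the Hermitian projection onto $E(x,t,z)^*(\im P)$. The {\it B\"acklund transform\/} of $E$ is $\tilde E=g_{z,P}\,E\,g_{z,\tilde P}^{-1}$.

\begin{prop}
$\tilde E$ is holomorphic on $\C^*$ and satisfies \eqref{real}.
\end{prop}

\begin{proof}
We have
$$\tilde E=PE\tilde P+P^\perp E\tilde P^\perp+\beta_z^{-1}PE\tilde P^\perp+\beta_zP^\perp E\tilde P.$$
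The definition of $\tilde P$ gives $PE(z)\tilde P^\perp=0$. Since $E(\bar z)=(E(z)^*)^{-1}$, it also gives $P^\perp E(\bar z)\tilde P=0$. So both poles cancel. Condition \eqref{real} passes to products and inverses.
\end{proof}

Fix $a\in su(n)$ and start from $E_0=e^{a(\la\xi+\la^{-1}\eta)}$. After $N$ transformations we reach
\begin{equation}\label{E}
E=gE_0G^{-1},\qquad g=g_{z_N,P_N}\cdots g_{z_1,P_1},\qquad G=g_{z_N,\tilde P_N}\cdots g_{z_1,\tilde P_1}.
\end{equation}
At $(x,t)=(0,0)$ we have $G=g$ and $E=I$. Since $EG=gE_0$ and $E(z_j)$ is invertible,
\begin{equation}\label{ker}
\ker G(z_j)=E_0(z_j)^{-1}\ker g(z_j).
\end{equation}

\begin{prop}\label{wave}
$s=E(-1)E(1)^{-1}$ is a wave map into $SU(n)$. With $v=G(0)aG(0)^{-1}$,
\begin{equation}\label{ds}
s^{-1}s_\xi=-2E(1)aE(1)^{-1},\qquad s^{-1}s_\eta=-2E(1)vE(1)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We have $E(\pm1)\in SU(n)$ by \eqref{real} and $\det G=\det g$. The functions
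$$E^{-1}E_\xi=\la GaG^{-1}-G_\xi G^{-1},\qquad E^{-1}E_\eta=\la^{-1}GaG^{-1}-G_\eta G^{-1}$$
are holomorphic on $\C^*$, while $G^{\pm1}$ are regular at $0$ and equal $I$ at $\infty$. By Liouville's theorem,
\begin{equation}\label{lax}
E^{-1}E_\xi=a\la+u,\qquad E^{-1}E_\eta=\la^{-1}v
\end{equation}
for some $u(x,t)$. This gives \eqref{ds}, and $E_{\xi\eta}=E_{\eta\xi}$ gives $v_\xi=[v,u]$. Hence the left side of \eqref{wm} is $-2E(1)\big([v,a]+[a+u,v]+v_\xi\big)E(1)^{-1}=0$.
\end{proof}

For $N=0$ the wave map is the geodesic $s_0=e^{-2ax}$. In general it is the map denoted $g_{z_N,P_N}\bullet(\cdots\bullet(g_{z_1,P_1}\bullet s_0))$ in \cite{TU}. Using the unitary constants $b=g(-1)$ and $c=g(1)$, we normalize it to
\begin{equation}\label{hat}
\hat s=b^{-1}s\,c=e^{-ax}\,G(-1)^{-1}G(1)\,e^{-ax}.
\end{equation}

\section{Products of simple elements}

Fix distinct points $z_1,\dots,z_N$ in the upper half plane. Let $\cg$ be the set of all products of $g_{z_1,P_1},\dots,g_{z_N,P_N}$, taken in any order and with any Hermitian projections $P_j$. For $F\in\cg$, the poles of $F$ are simple and lie among the $\bar z_j$, and those of $F^{-1}$ are simple and lie among the $z_j$. Let $R_j(F)$ be the residue of $F^{-1}$ at $z_j$, and $\Pi_j(F)$ the Hermitian projection onto $\ker F(z_j)$. Taking residues in $FF^{-1}=I$ shows that $R_j(F)$ maps into $\ker F(z_j)$.

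\begin{prop}\label{key}
For $F,D\in\cg$, let $\Delta_j=\Pi_j(F)-\Pi_j(D)$ and $\delta=\max_j\|\Delta_j\|$.
\begin{enumerate}
\item If $\delta=0$, then $F=D$.
\item For real $\la$,
$$F(\la)D(\la)^{-1}=I+\Gamma(\la)-\Gamma(\la)^*+O(\delta^2),\qquad
\Gamma(\la)=-\sum_j\frac{D(z_j)\Delta_jR_j(D)}{\la-z_j}.$$
\end{enumerate}
The implied constant depends only on $z_1,\dots,z_N$.
\end{prop}

\begin{proof}
The residue of $FD^{-1}$ at $z_j$ is $F(z_j)R_j(D)=-F(z_j)\Delta_jR_j(D)$. By \eqref{real} we have $(FD^{-1})(\la)=(DF^{-1})(\bar\la)^*$, so the residue at $\bar z_j$ is the adjoint of $D(z_j)R_j(F)=D(z_j)\Delta_jR_j(F)$. The value at $\infty$ is $I$. Therefore
\begin{equation}\label{pf}
FD^{-1}=I-\sum_j\frac{F(z_j)\Delta_jR_j(D)}{\la-z_j}+\sum_j\frac{\big(D(z_j)\Delta_jR_j(F)\big)^*}{\la-\bar z_j},
\end{equation}
which proves (1).

Fix small circles around the $z_j$. Hermitian projections have norm at most one, so the members of $\cg$ and their inverses are uniformly bounded on these circles. By Cauchy's formula, so are the values and residues that appear in \eqref{pf}. Thus \eqref{pf} shows that $F-D$ and $F^{-1}-D^{-1}$ are $O(\delta)$ on the circles. Cauchy's formula now gives $F(z_j)=D(z_j)+O(\delta)$ and $R_j(F)=R_j(D)+O(\delta)$. Inserting these in \eqref{pf} proves (2).
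\end{proof}

\section{Homoclinic wave maps}

Let $m>0$ and $a=\diag(im,-im)$. Choose distinct $r_1,\dots,r_N\in(-m,m)$ with $2(m-r_j)\in\Z$. In \cite{TU} the number $2m$ is an integer, and then the last condition reads $2r_j\in\Z$. Put
$$\mu_j=\sqrt{m^2-r_j^2},\qquad \mu=\min_j\mu_j,\qquad z_j=\frac{r_j+i\mu_j}{m},\qquad B=\prod_j\beta_{z_j}.$$
Take every $P_j$ to be the projection $P$ onto $\C(1,1)^t$, so that $g=P+BP^\perp$.

Set $F=e^{ax}Ge^{-ax}\in\cg$. By \eqref{hat},
$$s_0^{-1}\hat s=F(-1)^{-1}F(1).$$
Since $\ker g(z_j)=\C(1,-1)^t$ and $m(z_j\xi+z_j^{-1}\eta)=r_jx+i\mu_jt$, formula \eqref{ker} gives
\begin{equation}\label{w}
\ker F(z_j)=\C\bpm1\\-w_j\epm,\qquad w_j=e^{-2i(m-r_j)x-2\mu_jt}.
\end{equation}
Each $w_j$ has period $2\pi$ in $x$. By Proposition \ref{key}(1), so do $F$ and $s_0^{-1}\hat s$.

As $t\to\infty$ every $w_j$ tends to $0$, and we compare $F$ with $D=\diag(B,1)\in\cg$. Here
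$$D(z_j)=\bpm0&0\\0&1\epm,\quad \Delta_j=-\bpm0&\bar w_j\\w_j&0\epm+O(|w_j|^2),\quad R_j(D)=\frac1{B'(z_j)}\bpm1&0\\0&0\epm.$$
So $\delta=O(e^{-2\mu t})$, and for real $\la$
$$\Gamma(\la)=\sum_j\frac{w_j}{B'(z_j)(\la-z_j)}\bpm0&0\\1&0\epm+O(e^{-4\mu t}).$$
Because $|z_j|=1$, we have $\beta_{z_j}(\pm1)=\mp z_j$, and hence $D(1)=D(-1)\diag(-1,1)^N$. Put
$$\kappa_j=\frac{2B(-1)}{(1-z_j^2)B'(z_j)}\ne0.$$
Proposition \ref{key}(2) at $\la=\pm1$ then gives, as $t\to\infty$,
\begin{equation}\label{plus}
s_0^{-1}\hat s=\Big(I+\sum_jp_j^-+O(e^{-4\mu|t|})\Big)\bpm-1&0\\0&1\epm^{N},\quad
p_j^-=\bpm0&-\bar\kappa_j\bar w_j\\ \kappa_jw_j&0\epm.
\end{equation}
Interchanging the two basis vectors of $\C^2$ replaces $w_j$ by $1/w_j$ in \eqref{w}. So the same formula gives, as $t\to-\infty$,
\begin{equation}\label{minus}
s_0^{-1}\hat s=\Big(I+\sum_jp_j^++O(e^{-4\mu|t|})\Big)\bpm1&0\\0&-1\epm^{N},\quad
p_j^+=\bpm0&\kappa_j/w_j\\-\bar\kappa_j/\bar w_j&0\epm.
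\end{equation}
At both ends $F(0)$ and $F(1)$ tend to diagonal matrices. By \eqref{ds}, $\hat s^{-1}\hat s_\xi$ and $\hat s^{-1}\hat s_\eta$ are the conjugates of $-2a$ by $F(1)^{-1}$ and $F(1)^{-1}F(0)$. Both therefore tend to $-2a$, so the first derivatives of $\hat s$ converge as well.

It remains to identify the $p_j^\pm$. The linearization of \eqref{wm} at $s_0$, for a variation $s_0p$, is $p_{tt}=p_{xx}-2[a,p_x]$. For off-diagonal $p\in su(2)$ with lower left entry $f$, it reads $f_{tt}=f_{xx}+4imf_x$. The functions $e^{-2i(m-r_j)x\pm2\mu_jt}$ solve this equation because $\mu_j^2=m^2-r_j^2$. Thus $p_j^-$ is a stable mode and $p_j^+$ an unstable mode, with eigenvalues $-2\mu_j$ and $2\mu_j$. We have proved the following theorem, which contains \cite[Theorem 6.1]{TU}.

\begin{thm}\label{main}
With the data above, let $s=g_{z_N,P}\bullet(\cdots\bullet(g_{z_1,P}\bullet s_0))$ and $\hat s=b^{-1}s\,c$. Then $s_0^{-1}\hat s$ has period $2\pi$ in $x$ and satisfies \eqref{plus} and \eqref{minus}, uniformly in $x$. If $2m$ is an integer, then $s$ is a wave map from $S^1\times\R$ to $SU(2)$, and the following hold.
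\begin{enumerate}
\item For $N=2k$, $s$ is homoclinic. As $t\to\pm\infty$, $\hat s$ tends to $s_0$ together with its first derivatives. It leaves $s_0$ along the unstable modes $p_j^+$ and returns along the stable modes $p_j^-$.
\item For $N$ odd, $s$ is heteroclinic, and its two limits differ by a sign.
\end{enumerate}
\end{thm}

The next proposition is not used in any proof. It shows that the hypothesis of distinct poles cannot be dropped.

\begin{prop}\label{rep}
Let $2m\in\Z$, and define $s$ as above, but allow repetitions among the $z_j$. If $s$ has period $2\pi$ in $x$, then the $z_j$ are distinct.
\end{prop}

\begin{proof}
Let $\Psi=E(\la)E(1)^{-1}$. By \eqref{ds} and \eqref{lax},
$$\Psi^{-1}d\Psi=\tfrac12(1-\la)s^{-1}s_\xi\,d\xi+\tfrac12(1-\la^{-1})s^{-1}s_\eta\,d\eta.$$
This form is periodic, so $L=\Psi(x+2\pi,t,\la)\Psi(x,t,\la)^{-1}$ is a holomorphic function of $\la\in\C^*$ alone. Write $G_1$ for $G$ at $(x+2\pi,t)$. By \eqref{E}, $L=gTE_0QE_0^{-1}g^{-1}$, where
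$$T=e^{\pi a(\la+\la^{-1})},\qquad Q=G_1(\la)^{-1}G_1(1)\,e^{-2\pi a}\,G(1)^{-1}G(\la).$$
Hence $E_0QE_0^{-1}$ equals its value at $(x,t)=(0,0)$, which, like $Q$, is rational in $\la$. Away from $(0,0)$, conjugation by $E_0$ multiplies the off-diagonal entries by non-rational functions. So $Q=\diag(f,1/f)$ for a rational function $f(\la)$.

Since the trace of $TQ$ equals that of $L$, the function $f$ has no pole in $\C^*$. It has none at $0$ or $\infty$ either, so $Q=Q(1)=e^{-2\pi a}=\pm I$. Consequently
$$PLP^\perp=\pm\frac{\sin\big(\pi m(\la+\la^{-1})\big)}{m\,B(\la)}\,PaP^\perp$$
is holomorphic on $\C^*$. Now $PaP^\perp\neq0$, and the non-real zeros of the sine are simple. Thus $B$ has only simple zeros.
\end{proof}

\section{Wave maps into $S^2$}

The symmetric matrices in $SU(2)=S^3$ form a great sphere $S^2$. It is totally geodesic, so a wave map into $SU(2)$ with symmetric values is a wave map into $S^2$. For $2m\in\Z$ the following is \cite[Theorem 7.5]{TU}, and its case $k=1$ is the result of \cite{SS}.

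\begin{thm}\label{sphere}
In Theorem \ref{main}, let $N=2k$ and $r_{2j}=-r_{2j-1}$ for $1\le j\le k$. Then $s$ and $\hat s$ take values in $S^2$. If $2m\in\Z$, they are homoclinic wave maps from $S^1\times\R$ to $S^2$.
\end{thm}

\begin{proof}
Write $G^\sigma(\la)=\overline{G(-\bar\la)}$. This operation sends $g_{z,\tilde P}$ to a simple element with $z$ replaced by $-\bar z$. Since $z\mapsto-\bar z$ permutes the $z_j$, we have $G^\sigma\in\cg$. As $E_0^\sigma=E_0$ and $P$ is real, \eqref{ker} gives
$$\ker G^\sigma(z_j)=\overline{E_0(-\bar z_j)^{-1}\ker P}=\ker G(z_j).$$
By Proposition \ref{key}(1), $G^\sigma=G$. Hence $G(-1)^{-1}=G(1)^t$, and at $(x,t)=(0,0)$ this gives $c^{-1}=b^t$. So $\hat s=e^{-ax}G(1)^tG(1)e^{-ax}$ and $s=b\,\hat s\,b^t$ are symmetric. Finally, $\det\hat s=B(1)/B(-1)=1$.
\end{proof}

The modes pair up too. From $B^\sigma=B$ and $B(-1)=(-1)^k$ we get $\kappa_{2j}=-\bar\kappa_{2j-1}$. So $s_0(p^\pm_{2j-1}+p^\pm_{2j})$ is symmetric, that is, tangent to $S^2$.

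\section{Wave maps into compact symmetric spaces}

We transfer Theorem \ref{sphere} to other targets by means of the copy of $su(2)$ attached to a root. This is the classical source of totally geodesic spheres in symmetric spaces (\cite[Chapter VII]{He}).

Let $M=U/K$ be a symmetric space with $U$ compact. Let $o$ be its base point, $\ck+\cp$ the Cartan decomposition of the Lie algebra of $U$, and $\langle\,,\rangle$ an invariant inner product. A geodesic of period $2\pi$ through $o$ has the form $\gamma(x)=e^{xX}o$, with $X\in\cp$ and $e^{2\pi X}\in K$. Choose a maximal abelian subspace $\ca\subset\cp$ containing $X$. A {\it restricted root\/} is a non-zero linear form $\alpha$ on $\ca$ for which there are non-zero $Y\in\cp$ and $Z\in\ck$ with
$$[A,Y]=\alpha(A)Z,\qquad[A,Z]=-\alpha(A)Y\qquad\text{for all }A\in\ca.$$

\begin{thm}\label{symm}
Let $k\geq1$, and suppose that $\alpha(X)>k$ for some restricted root $\alpha$. Then there are a totally geodesic map $\Phi:S^2\times\R\to M$ and a $2k$-soliton $\hat s$ as in Theorem \ref{sphere} such that $\phi(x,t)=\Phi(\hat s(x,t),x)$ is a wave map from $S^1\times\R$ to $M$, homoclinic to $\gamma$.
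\end{thm}

\begin{proof}
The vector $H=[Y,Z]\in\cp$ commutes with $\ca$, so it lies in $\ca$. From $\langle A,H\rangle=\alpha(A)|Z|^2$ we get $H\neq0$ and $\alpha(H)>0$. Scale $Y$ and $Z$ so that $\alpha(H)=1$. Then there is a homomorphism $\rho:SU(2)\to U$ whose differential sends
$$\frac12\bpm-i&0\\0&i\epm,\quad\frac12\bpm0&-i\\-i&0\epm,\quad\frac12\bpm0&-1\\1&0\epm$$
to $H,Y,Z$ respectively. In particular $\rho(SO(2))\subset K$. Put $m=\alpha(X)/2$ and $X_0=X-2mH$. Since $\alpha(X_0)=0$, the vector $X_0$ commutes with $H,Y,Z$, and $e^{xX}=e^{xX_0}\rho(e^{-ax})$.

The map $h\mapsto hh^t$ identifies $SU(2)/SO(2)$ with $S^2$, so we may define
$$\Phi(hh^t,y)=e^{yX_0}\rho(h)\,o.$$
A geodesic of $S^2\times\R$ has the form $\tau\mapsto(he^{2\tau W}h^t,\,y+\nu\tau)$ with $W=W^t\in su(2)$. Its image $e^{yX_0}\rho(h)e^{\tau(\rho_*W+\nu X_0)}o$ is a geodesic, because $\rho_*W+\nu X_0\in\cp$. Hence $\nabla d\Phi=0$, and by the chain rule $\Phi$ sends wave maps to wave maps. Also $\Phi(s_0(x),x)=\gamma(x)$.

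Since $e^{2\pi X}\in K$, the vector $\mathrm{Ad}(e^{2\pi X})Y=\cos(4\pi m)Y+\sin(4\pi m)Z$ lies in $\cp$. So $4m\in\Z$, and the numbers $r_{2j-1}=-r_{2j}=m-\frac j2$, $1\le j\le k$, satisfy the hypotheses of Theorem \ref{sphere}. Let $\hat s$ be the resulting map. Then $(\hat s,x)$ is a wave map into $S^2\times\R$, so $\phi$ is a wave map.

By Theorem \ref{main}, replacing $x$ by $x+2\pi$ multiplies $\hat s=hh^t$ by $e^{-4\pi a}=\pm I$. This amounts to replacing $h$ by $he^{-2\pi a}$, so
$$\phi(x+2\pi,t)=e^{xX_0}\rho(h)e^{2\pi X}o=\phi(x,t).$$
Finally, $\phi\to\gamma$ as $t\to\pm\infty$ because $\hat s\to s_0$, and $\phi$ is not stationary because each $\Phi(\cdot,y)$ is an immersion.
\end{proof}

Since $\Phi$ is totally geodesic, $d\Phi$ carries the stable and unstable modes at $s_0$ to modes at $\gamma$, and $\phi$ inherits the expansions \eqref{plus} and \eqref{minus}.

If $M$ is not flat, it has a restricted root. The vectors $X\in\ca$ with $e^{2\pi X}\in K$ form a group that spans $\ca$, since $\exp\ca$ is a torus. So for every $k$ there are geodesics to which Theorem \ref{symm} applies. This covers $\C P^n$, the spheres and real projective spaces of dimension at least two, and all non-abelian compact connected Lie groups.

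The solutions of Theorem \ref{symm} need not coincide with the particular families in Examples 8.2 and 8.3 of \cite{TU}. We do not revisit the second family. For the first, Proposition \ref{key} applies directly when the poles are distinct.

\begin{eg}{\bf Wave maps into $\C P^{n-1}$.}
Let $J=\diag(1,\dots,1,-1)$, and view $\C P^{n-1}$ as the totally geodesic submanifold $\{hJh^{-1}J: h\in SU(n)\}$ of $SU(n)$. A non-zero $a\in su(n)$ with $JaJ=-a$ has rank two. Let $\pm im$ be its non-zero eigenvalues and $P_\pm$ the corresponding projections, so that $JP_\pm J=P_\mp$. Assume that $m$ is an integer. Take integers $0<r_1<\dots<r_k<m$, and define $\mu_j$ and $z_j$ as in Section 4. Choose $q\in\C^n$ with $q\perp Jq$ and $P_\pm q\ne0$. Let $P$ be the projection onto $\C q$, and set
$$g=\prod_{j=1}^k g_{z_j,P}\;g_{-\bar z_j,JP^\perp J}.$$
The factors commute. Up to a scalar function, which cancels in \eqref{E}, this is the product used in \cite[Example 8.2]{TU}.

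By \eqref{ker}, $\ker G(z_j)=q_j^\perp$ and $\ker G(-\bar z_j)=\C Jq_j$, where
$$q_j=E_0(z_j)^*q=e^{-ir_jx-\mu_jt}P_+q+e^{ir_jx+\mu_jt}P_-q+(I-P_+-P_-)q.$$
These vectors are periodic in $x$, and $\C q_j\to\im P_\mp$ as $t\to\pm\infty$. By Proposition \ref{key}, $G$ is periodic and tends to the product $D_\pm$ obtained from $g$ by replacing $P$ with $P_\mp$. For either sign,
$$D_\pm(-1)^{-1}D_\pm(1)=\big((2P_\mp-I)(I-2P_\pm)\big)^k=(2P_++2P_--I)^k.$$
By \eqref{hat}, $s$ is periodic and tends to the same closed geodesic at both ends.

To locate the image, note that $JE_0(-\la)J=E_0(\la)$ and $Jg(-\la)J=g(\la)/B(\la)$, where now $B=\prod_j\beta_{z_j}\beta_{-\bar z_j}$. Hence
$$E(\la)^{-1}JE(-\la)J=B(\la)^{-1}G(\la)JG(-\la)^{-1}J.$$
The left side is holomorphic on $\C^*$. The right side is regular at $0$ and equals $I$ at $\infty$. So both sides equal $I$, and $s=hJh^{-1}J$ with $h=E(-1)$. Thus $s$ takes values in $\C P^{n-1}$.
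\end{eg}

\end{document}
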